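\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\pn}[1]{\|#1\|_{\PP}}

\title{A Positive Proportion of Oriented Paths, and of Oriented Trees of Degree at Most Seven, Are Tournament Anti-Sidorenko}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented graph with $e$ edges is \emph{tournament anti-Sidorenko (TAS)} if its homomorphism density in every tournament is at most $2^{-e}$. He, Mani, Nie, Tung and Wei conjectured that asymptotically half of all oriented paths are TAS. Chen, Clemen and Noel announced a disproof, and put forward the weaker statement that a positive proportion are TAS. The known families of TAS paths form an exponentially small proportion. We prove the weaker statement and determine the limiting proportion. It is an explicit Gaussian probability between $0.4315$ and $0.4329$. More generally, for every large tree of maximum degree at most seven, two polynomial inequalities decide the TAS property for almost all orientations, and a positive proportion of the orientations are TAS. For the last assertion, seven is best possible.
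\end{abstract}

\section{Introduction}

Sidorenko's conjecture~\cite{Sid} predicted that, at a given edge density, the random graph asymptotically minimizes the density of each bipartite graph. It holds for trees and many other graphs, although a counterexample to the general statement was recently announced~\cite{OAI}. In tournaments the corresponding question is difficult even for trees, because the random tournament may be a minimizer, a maximizer, or neither.

For an oriented graph $H$ and a tournament $G$, let $t(H,G)$ be the probability that a uniformly random map $V(H)\to V(G)$ sends every edge to an edge with the same direction. The following terminology is due to Fox, Himwich, Mani and Zhou~\cite{FHMZ}.

\begin{definition}
An oriented graph $H$ is \emph{tournament anti-Sidorenko (TAS)} if $t(H,G)\le 2^{-e(H)}$ for all tournaments $G$. It is \emph{tournament Sidorenko (TS)} if $t(H,G)\ge(1-o(1))2^{-e(H)}$ as $|V(G)|\to\infty$.
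\end{definition}

Sah, Sawhney and Zhao~\cite{SSZ} showed that directed paths are TAS. It is conjectured in~\cite{FHMZ} that every tree has a TAS orientation. This has been verified for trees with at most one vertex of even degree~\cite{FHMZ}, for caterpillars~\cite{HMNTW} and for spiders with three legs~\cite{CCN}.

He, Mani, Nie, Tung and Wei~\cite{HMNTW} initiated the study of typical orientations. They proved that almost no orientation of the $k$-edge path is TS, and that a $1/2-o(1)$ proportion satisfy the TAS inequality in all sufficiently quasirandom tournaments. They conjectured that a $1/2-o(1)$ proportion are TAS~\cite[Conjecture~1.9]{HMNTW}. Chen, Clemen and Noel~\cite{CCN} report that a forthcoming paper with Sharfenberg disproves this. They also construct $\Theta(2^{k/4})$ TAS orientations, which they offer as evidence that a positive proportion of the $2^k$ orientations are TAS. A second, smaller, exponential family was found by Chen and Lin~\cite{CL}: a path with $r$ internal sources and sinks is TAS whenever $k\ge1665r+1454$.

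We prove that the proportion is bounded away from zero, and we find its limit.

\begin{theorem}\label{thm:paths}
Let $g_0,g_1,\dots$ be independent standard normal variables. As $k\to\infty$, the proportion of orientations of the $k$-edge path that are TAS tends to
\[
p_*=\PP\Bigl(\sum_{j\ge0}g_j\lambda^j<0\ \text{ for all }\lambda\in[0,4/\pi^2]\Bigr).
\]
Moreover, $0.4315<p_*<0.4329$.
\end{theorem}

The theorem follows from a criterion that applies to trees. Let $x$ be an orientation of a tree $T$. Give a subpath with an even number of edges, or a substar with at least two edges, the \emph{sign} $(-1)^i$, where $i$ is the number of its edges that point towards its central vertex. Let $A_s$ be the sum of the signs of all subpaths with $2s$ edges, and let $B_j$ be the sum of the signs of all substars with $j$ edges. Thus $A_1=B_2$. Put
\[
F(\lambda)=\sum_{s\ge1}A_s\lambda^{s-1},\qquad G(u)=\sum_{j\ge2}B_ju^{j-2},\qquad
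\Psi(x)=\max\Bigl\{\max_{0\le\lambda\le4/\pi^2}F(\lambda),\ \max_{-1\le u\le1}G(u)\Bigr\}.
\]

\begin{theorem}\label{thm:criterion}
Every TAS orientation $x$ of a tree satisfies $\Psi(x)\le0$. Conversely, if $T$ is an $n$-vertex tree of maximum degree at most $7$, then only $o(2^n)$ of its orientations satisfy $\Psi(x)\le0$ without being TAS. The error term is uniform in $T$.
\end{theorem}

This lets us determine exactly which degree bounds guarantee a positive proportion.

\begin{theorem}\label{thm:trees}
There are $c>0$ and $n_0$ such that, for every tree with at least $n_0$ vertices and maximum degree at most $7$, the proportion of TAS orientations is at least $c$. On the other hand, there is a sequence of trees of maximum degree $8$ for which this proportion tends to zero.
\end{theorem}

The threshold comes from the inequalities $6<(\pi/2)^4<7$.

The plan of the proof is that of Chen and Lin~\cite{CL}. They distinguish tournaments by the variance $d_1$ of the normalized out-degree. When $d_1$ is small, the part of the subgraph expansion that is linear in the spectral moments dominates. When $d_1$ is large, they cut the path into pieces whose densities decay, at a bounded cost for each cut.

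Two things change for a random orientation. First, the linear part has order $d_1\sqrt n$ instead of $d_1n$, so the boundary between the regimes moves to $d_1\asymp n^{-1/2}$, and the remaining terms must be controlled through cancellation. Second, the pieces are no longer directed paths. We obtain their decay by regarding the normalized density as a likelihood ratio.

\section{Preliminaries}\label{sec:prelim}

We encode an orientation $x$ of a tree $T$ by setting $x_{uv}=1$ and $x_{vu}=-1$ for each edge directed from $u$ to $v$, and we write $T(x)$ for the oriented tree. Unless stated otherwise, $\PP$ and $\E$ refer to a uniformly random orientation, and $\pn{\xi}=(\E\xi^2)^{1/2}$. A tree is \emph{admissible} if its maximum degree is at most $7$. The symbols $D_1,D_2,\dots$ denote absolute constants. Throughout,
\[
\theta=2/\pi,\qquad a=\theta^2=4/\pi^2.
\]

\subsection{Tournamentons and spectral moments}

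A \emph{tournamenton} is a measurable function $W\colon[0,1]^2\to[0,1]$ with $W(z,z')+W(z',z)=1$. Given $W$, let $C=2W-1$. We regard $C$ both as an antisymmetric kernel and as a skew-adjoint integral operator on $L^2[0,1]$. For an oriented graph $H$, let $t(H,C)$ be the integral of $\prod_{(u,v)\in E(H)}C(z_u,z_v)$, and define $t(H,W)$ in the same way. The \emph{normalized density} of $T(x)$ is
\begin{equation}\label{eq:Z}
Z_T(W)=2^{e(T)}t(T(x),W)=\int\prod_{uv\in E(T)}\bigl(1+x_{uv}C(z_u,z_v)\bigr)\prod_{v}dz_v .
\end{equation}
The tree $T(x)$ is TAS if and only if $Z_T(W)\le1$ for every tournamenton $W$; see~\cite[Proposition~2.1]{CL}.

Set
\[
h=C\one,\qquad d_s(W)=\|C^s\one\|_2^2,\qquad \delta=d_1(W)=\|h\|_2^2 .
\]
Then $|h|\le1$ and $\delta\le1$. We will repeatedly use
\begin{equation}\label{eq:norms}
\|Cf\|_2\le\theta\|f\|_2,\qquad \|Cf\|_\infty\le\|f\|_1\le\|f\|_2 .
\end{equation}
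The first inequality is a result of Grzesik, Il'kovi\v c, Kielak and Kr\'al'~\cite[Proposition~2.3]{GIKK}: for an antisymmetric kernel $U$ with values in $[-1/2,1/2]$, the spectral radius of $U^2$ is at most $1/\pi^2$. The second holds because $|C|\le1$.

\subsection{The expansion over subforests}

Expansions of~\eqref{eq:Z} over edge subsets were used for paths and cycles in~\cite{CL,GIKK,HMNTW}. We need the version for trees.

A \emph{pattern} is an isomorphism type of nonempty forests in which every component has at least two edges. Stars and paths with an even number of edges are the \emph{principal} patterns. Fix an orientation of each pattern, directing principal patterns away from the central vertex.

For each copy $S$ of a pattern $H$ in $T$, fix an isomorphism from $H$ to $S$. Let $x_S=(-1)^i$, where $i$ is the number of edges on which $x$ disagrees with the orientation of $H$. Let $c_H=\sum_Sx_S$, and let $N(H)$ be the number of copies. A component with one edge has density zero in $C$, so expanding~\eqref{eq:Z} gives
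\begin{equation}\label{eq:expansion}
Z_T(W)=1+\sum_Hc_H\,t(H,C).
\end{equation}
The variables $x_S$ are orthonormal, and hence $\pn{c_H}^2=N(H)$. The principal patterns contribute the \emph{linear part}
\[
\ell_T(W)=\sum_{s\ge1}A_sd_s(W)+\sum_{j\ge3}B_j\int h^j .
\]

For a connected pattern $H$, let $H'$ be the tree obtained by deleting its leaves. Call a vertex of $H'$ \emph{marked} if it is adjacent to a leaf of $H$, and let $\mu(H)$ be the number of marked vertices. Every leaf of $H'$ is marked, so $\mu(H)=1$ only for stars. Define
\[
w(H)=\theta^{e(H')-\mu(H)},\qquad
q(H)=\begin{cases}2&\text{if $H$ is principal,}\\ \max\{\mu(H),3\}&\text{otherwise.}\end{cases}
\]
For a general pattern, $w$ is the product and $q$ is the sum of the values on the components. In particular, $q(H)\ge3$ for every pattern that is not principal.

\begin{lemma}\label{lem:weight}
Every pattern $H$ satisfies $|t(H,C)|\le w(H)\,\delta^{q(H)/2}$.
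\end{lemma}

\begin{proof}
We may assume that $H$ is connected. For a star with $j$ edges, $|t(H,C)|=|\int h^j|\le\delta$. So suppose that $\mu=\mu(H)\ge2$. Integrating out the leaves of $H$ places a factor $\pm h^j$, with $j\ge1$, at each marked vertex. This factor has $L^2$-norm at most $\sqrt\delta$.

Root $H'$ at one of its leaves. For a non-root vertex $v$, suppose that the subtree of $H'$ rooted at $v$ has $e_v$ edges and $\mu_v$ marked vertices. Let $f_v$ be the function of $z_v$ obtained by integrating over the other vertices of this subtree. We claim that
\[
\|f_v\|_2\le\delta^{\mu_v/2}\theta^{e_v-\mu_v+1}.
\]
Up to sign, $f_v$ is the product of the functions $Cf_u$ over the children $u$ of $v$, multiplied by a power of $h$ if $v$ is marked. If $v$ is marked, we estimate all the functions $Cf_u$ in $L^\infty$ and obtain $\|f_v\|_2\le\sqrt\delta\prod_u\|f_u\|_2$. If $v$ is unmarked, it has a child, and estimating one factor in $L^2$ gives $\|f_v\|_2\le\theta\prod_u\|f_u\|_2$. In both cases the claim follows by induction.

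For the child $v$ of the root we now get
\[
|t(H,C)|\le\sqrt\delta\,\|Cf_v\|_2\le\delta^{\mu/2}\theta^{e(H')-\mu+2}.
\]
This suffices unless $\mu=2$ and $H$ is not principal. In that case $t(H,C)=\pm\langle h^j,C^lh^i\rangle$, where $l=e(H')\ge1$ and $j\ge i\ge1$. If $j=1$, then $l$ is odd, and the inner product vanishes by skew-adjointness. If $j\ge2$, its absolute value is at most $\|h^j\|_1\|C^lh^i\|_\infty\le\delta^{3/2}\theta^{l-1}$.
\end{proof}

\subsection{Truncating the expansion}\label{subsec:truncate}

Let $T$ be an admissible tree with at most $m$ vertices. We rescale the terms of~\eqref{eq:expansion} by setting
\[
\xi_H=m^{-q(H)/4}w(H)c_H,\qquad \tau_H(W)=m^{q(H)/4}t(H,C)/w(H).
\]
Here $\xi_H$ does not depend on $W$, and $\tau_H$ depends neither on $T$ nor on $x$. By Lemma~\ref{lem:weight},
\begin{equation}\label{eq:scaled}
Z_T(W)=1+\sum_H\xi_H\tau_H(W),\qquad |\tau_H(W)|\le(\delta\sqrt m)^{q(H)/2}.
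\end{equation}
Put
\[
\beta=0.502,\qquad\varepsilon=0.001,\qquad\rho=\theta\cdot6^{\beta/2}.
\]
Then $\rho<1$, because $0.251\log6<0.45<\log(\pi/2)$.

\begin{lemma}\label{lem:count}
The tree $T$ has at most $3m\cdot6^{l/2}$ ordered paths with $l$ edges. Every connected pattern $H$ satisfies
\begin{equation}\label{eq:xi}
\pn{\xi_H}\le D_1^{q(H)}\rho^{e(H')}m^{-\varepsilon(q(H)-2)}.
\end{equation}
Moreover, for each $q\ge2$, the sum of $\pn{\xi_H}$ over the connected patterns with $q(H)=q$ is at most $D_2^qm^{-\varepsilon(q-2)}$.
\end{lemma}

\begin{proof}
Root $T$ arbitrarily. Starting from a suitable end, a path with $l$ edges takes $l-i$ steps towards the root and then $i\le l/2$ steps away from it. There are at most $6$ choices for each of the last $i$ steps. The number of ordered paths is therefore at most $2m\sum_{i\le l/2}6^i\le3m\cdot6^{l/2}$.

A star has at most $2^7m$ copies, which gives~\eqref{eq:xi} for stars. Now let $\mu=\mu(H)\ge2$. Build $H'$ by starting with the path between two marked vertices, and joining each further marked vertex to the tree built so far. This uses $\mu-2$ further paths, some of which may have no edges. The number of $l$-edge paths in $T$ starting at a given vertex is at most
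\[
\min\{m,\,2\cdot6^l\}\le2m^{1-\beta}6^{\beta l}.
\]
The leaves at each marked vertex can be chosen in at most $2^7$ ways. Since $\beta>1/2$,
\[
N(H)\le3m\,(2m^{1-\beta})^{\mu-2}\,2^{7\mu}\,6^{\beta e(H')}.
\]
As $(1-\beta)/2=1/4-\varepsilon$, it follows that
\[
\pn{\xi_H}\le D_1^{\mu}\rho^{e(H')}m^{(\mu-q(H))/4-\varepsilon(\mu-2)}.
\]
Either $q(H)=\mu$, or $\mu=2$ and $q(H)=3$. In both cases this implies~\eqref{eq:xi}.

For the last assertion, suppress the unmarked vertices of degree two in $H'$. The resulting tree has at most $2q$ vertices, so there are at most $4^{2q}$ possibilities for it. To recover $H$, we specify the number of leaves at each vertex and the length of each edge. Only patterns of maximum degree at most $7$ occur in $T$. The sum of $\rho^{e(H')}$ over these is at most $4^{2q}8^{2q}(1-\rho)^{-2q}$.
\end{proof}

When $\delta\sqrt m$ is bounded, the next lemma reduces the expansion to a bounded number of terms.

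\begin{lemma}\label{lem:tail}
For all $M\ge1$ and $\eta>0$ there is an $L$ such that, for every $m$ and every admissible tree with at most $m$ vertices,
\[
\sum_{H:\,e(H)>L}M^{q(H)/2}\pn{\xi_H}\le\eta .
\]
\end{lemma}

\begin{proof}
Write $\alpha_H=M^{q(H)/2}\pn{\xi_H}$. Suppose that $H$ consists of $p_i$ copies of each of the distinct connected patterns $H_i$. Then $N(H)\le\prod_iN(H_i)^{p_i}/p_i!$, and so
\[
\alpha_H\le\prod_i\frac{\alpha_{H_i}^{p_i}}{\sqrt{p_i!}} .
\]
The function $\phi(u)=\sum_{p\ge0}u^p/\sqrt{p!}$ is finite and increasing on $[0,\infty)$, and $\phi(u)\le1+u\phi(u)$. Hence
\begin{equation}\label{eq:phi}
\prod_i\phi(u_i)\le e^{S\phi(S)}\qquad\text{whenever }u_i\ge0\text{ and }\sum_iu_i\le S .
\end{equation}

By~\eqref{eq:xi}, the sum of $\rho^{-e(H)/2}\alpha_H$ over the principal patterns is at most $D_3M$. By~\eqref{eq:phi}, the same sum over all forests whose components are principal is at most a constant $B=B(M)$, where the empty forest contributes $1$. Thus the patterns of this kind with more than $L$ edges contribute at most $B\rho^{L/2}$ to $\sum\alpha_H$.

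By Lemma~\ref{lem:count}, the sum of $\alpha_H$ over the connected patterns that are not principal is at most
\[
S_m=\sum_{q\ge3}(D_2\sqrt M)^qm^{-\varepsilon(q-2)},
\]
which tends to zero as $m\to\infty$. All patterns having such a component therefore contribute at most $B(e^{S_m\phi(S_m)}-1)$. This is at most $\eta/2$ once $m\ge m_0(M,\eta)$.

Choose $L\ge m_0$ with $B\rho^{L/2}\le\eta/2$. This settles the case $m\ge m_0$. If $m<m_0$, no pattern with more than $L$ edges occurs in the tree.
\end{proof}

Both regimes use the following standard way of cutting a tree.

\begin{lemma}\label{lem:cut}
Let $r\ge1$. The vertex set of an admissible tree with at least $r$ vertices can be partitioned into subtrees, each having between $r$ and $8r$ vertices.
\end{lemma}

\begin{proof}
Take a partition into as many subtrees of order at least $r$ as possible. Suppose that a part has more than $7r+1$ vertices, and consider a centroid of that part. Some branch at the centroid has more than $r$ vertices, and it contains at most half of the part. Detaching this branch contradicts maximality.
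\end{proof}

Section~\ref{sec:small} treats tournamentons with $d_1(W)=O(n^{-1/2})$, and Section~\ref{sec:large} treats all others. The three theorems are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:concluding} lists some questions, and two routine Gaussian arguments are given in Appendix~\ref{app}.

\section{The Small-$d_1$ Regime}\label{sec:small}

The aim of this section is the following statement.

\begin{lemma}\label{lem:small}
Fix $M\ge1$ and $\gamma>0$. As $n\to\infty$, uniformly over admissible $n$-vertex trees $T$,
\[
\PP\Bigl(\Psi\le-\gamma\sqrt n,\ \text{and }Z_T(W)>1\text{ for some $W$ with }d_1(W)\le M/\sqrt n\Bigr)\to0 .
\]
\end{lemma}

We first bound the linear part by roughly $\delta\Psi$, and then bound $Z_T$ by roughly the exponential of the linear part. The two polynomials in the definition of $\Psi$ correspond to two parts of $h$. The values of $h$ close to zero are governed by $F$. The other values occur on a very small set, and they are governed by $G$.

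\begin{lemma}\label{lem:linear}
Let $T$ be an admissible $n$-vertex tree, and put $\Sigma=\sum_{s\ge2}a^{s-1}|A_s|+\sum_{j\ge3}|B_j|$. Then $\E\Sigma\le D_4\sqrt n$, and every tournamenton $W$ satisfies
\[
\ell_T(W)\le\delta\Psi+4\delta^{5/4}\Sigma .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count},
\begin{equation}\label{eq:As}
\E|A_s|\le\sqrt{3n}\,(\sqrt6)^s .
\end{equation}
Also $\E|B_j|\le\sqrt{2^7n}$, and $B_j=0$ for $j>7$. Since $a\sqrt6<1$, the first assertion follows.

For the second, we may assume that $\delta>0$. Write $h=h_1+h_2$, where $h_2$ agrees with $h$ on $\{|h|>\delta^{1/4}\}$ and vanishes elsewhere. Then
\[
\|h_1\|_2^2+\|h_2\|_2^2=\delta,\qquad\|h_2\|_1\le\delta^{3/4},\qquad\Bigl|\int h_1^j\Bigr|\le\delta^{5/4}\quad(j\ge3).
\]
For $s\ge2$, the inequalities~\eqref{eq:norms} give $\|C^{s-1}h_2\|_2\le\theta^{s-2}\delta^{3/4}$. Consequently,
\[
\bigl|d_s(W)-\|C^{s-1}h_1\|_2^2\bigr|\le\theta^{s-2}\delta^{3/4}\cdot2\theta^{s-1}\delta^{1/2}\le4a^{s-1}\delta^{5/4}.
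\]
Using $A_1=B_2$ and $\|C^{s-1}h_1\|_2^2=\langle h_1,(-C^2)^{s-1}h_1\rangle$, we obtain
\[
\ell_T(W)\le\langle h_1,F(-C^2)h_1\rangle+\int h_2^2\,G(h_2)+4\delta^{5/4}\Sigma .
\]
The operator $-C^2$ is self-adjoint with spectrum in $[0,a]$, so the first term is at most $\Psi\|h_1\|_2^2$. Since $|h_2|\le1$, the second is at most $\Psi\|h_2\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:exp}
Fix $M\ge1$ and $\eta>0$, and let $n$ be sufficiently large. For every admissible $n$-vertex tree $T$ there is a random variable $R\ge0$ with $\E R\le3\eta$ that has the following property. For every orientation and every $W$ with $y:=d_1(W)\sqrt n\le M$,
\[
Z_T(W)\le\exp\bigl(\ell_T(W)+Ry\bigr)+Ry .
\]
\end{lemma}

\begin{proof}
Use the scaling of Section~\ref{subsec:truncate} with $m=n$, and take $L$ from Lemma~\ref{lem:tail}. Let $r$ be a large constant. By Lemma~\ref{lem:cut}, deleting at most $n/r$ edges splits $T$ into trees $T_1,T_2,\dots$, each with at most $8r$ vertices.

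\smallskip\noindent\emph{The effect of cutting.}
Let $\xi'_H$ be the part of $\xi_H$ coming from the copies of $H$ that contain a deleted edge. By orthonormality, $\pn{\xi'_H}\le\pn{\xi_H}$. If $H$ has $p$ components and at most $L$ edges, there are $O_L(n^p/r)$ such copies. Since $q(H)\ge2p$, we then have $\pn{\xi'_H}=O_L(r^{-1/2})$. We may therefore fix $r=r(M,\eta)$ so that
\[
R_1=\sum_HM^{q(H)/2}|\xi'_H|
\]
satisfies $\E R_1\le2\eta$. The product $\prod_iZ_{T_i}(W)$ is the expansion~\eqref{eq:expansion} restricted to the copies with no deleted edge. As $|\tau_H(W)|\le yM^{q(H)/2}$ by~\eqref{eq:scaled}, we get
\begin{equation}\label{eq:compare}
\Bigl|Z_T(W)-\prod_iZ_{T_i}(W)\Bigr|\le R_1y,\qquad\Bigl|\ell_T(W)-\sum_i\ell_{T_i}(W)\Bigr|\le R_1y .
\end{equation}

\smallskip\noindent\emph{The nonlinear terms inside the pieces.}
Let $c^*_H$ be the sum of $x_S$ over the copies of $H$ that lie in a single piece. Then
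\[
\sum_i\bigl(Z_{T_i}(W)-1-\ell_{T_i}(W)\bigr)=\sum_Hc_H^*\,t(H,C),
\]
where $H$ ranges over the non-principal patterns with at most $8r$ vertices. For each of these finitely many patterns, $\pn{c_H^*}^2\le2^{8r}n$, and Lemma~\ref{lem:weight} gives
\[
|t(H,C)|\le w(H)\delta^{3/2}\le w(H)M^{1/2}n^{-3/4}y .
\]
So the sum is at most $R_2y$, where $R_2=M^{1/2}n^{-3/4}\sum_Hw(H)|c^*_H|$. We have $\E R_2=O(n^{-1/4})$, which is at most $\eta$ for large $n$.

\smallskip
Finally, $0\le Z_{T_i}\le\exp(Z_{T_i}-1)$. Together with~\eqref{eq:compare}, this proves the lemma with $R=R_1+R_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Put $\kappa=(1-e^{-\gamma M/2})/M$. Then $0<\kappa\le\gamma/2$, and convexity gives $e^{-\gamma y/2}\le1-\kappa y$ for $0\le y\le M$.

Let $\eta>0$, take $R$ from Lemma~\ref{lem:exp}, and set $R'=4M^{1/4}n^{-5/8}\Sigma$. Suppose that $\Psi\le-\gamma\sqrt n$ and $R+R'\le\kappa$. For every $W$ with $y=d_1(W)\sqrt n\le M$, Lemma~\ref{lem:linear} gives $\ell_T(W)\le(-\gamma+R')y$. Hence
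\[
Z_T(W)\le e^{-\gamma y/2}+\kappa y\le1 .
\]
The probability in the statement is thus at most
\[
\PP(R+R'>\kappa)\le\frac{3\eta+O(n^{-1/8})}{\kappa},
\]
and $\eta$ was arbitrary.
\end{proof}

\section{The Large-$d_1$ Regime}\label{sec:large}

Set $K=1000$. In this regime no assumption on $\Psi$ is needed.

\begin{lemma}\label{lem:large}
There is an absolute constant $J$ such that, for every $M\ge2K$ and every admissible $n$-vertex tree $T$,
\[
\PP\bigl(Z_T(W)\ge1\text{ for some $W$ with }d_1(W)\ge M/\sqrt n\bigr)\le2J\cdot2^{-(M/2K)^2}.
\]
\end{lemma}

We cut $T$ into pieces whose order is a large multiple of $\delta^{-2}$. For a fixed $W$, the density of a piece is usually small enough to pay for a cut. At this scale, Lemma~\ref{lem:tail} shows that only a bounded number of tournamentons have to be considered. Combining square roots of likelihood ratios with finite upper approximations in this way is a standard method in statistics; see Wong and Shen~\cite{WS}.

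\subsection{Decay on a single piece}

\begin{lemma}\label{lem:decay}
Let $T$ be an admissible tree with $n\ge3$ vertices, and let $\delta=d_1(W)>0$. Then
\[
\E\sqrt{Z_T(W)}\le\frac{60}{\delta\sqrt n}.
\]
\end{lemma}

\begin{proof}
Choose independent uniform points $z_v\in[0,1]$, and then direct each edge $uv$ from $u$ to $v$ with probability $W(z_u,z_v)$, independently. The law $\PP_W$ of this orientation has density $Z=Z_T(W)$ with respect to $\PP$.

Let $N\ge n-2\ge n/3$ be the number of two-edge paths in $T$. Under $\PP$, the statistic $A_1$ has mean $0$ and variance $N$. Under $\PP_W$, the sign of each two-edge path has mean $\delta$, and vertex-disjoint paths have independent signs. A vertex lies in at most $21+42=63$ two-edge paths. So under $\PP_W$ the statistic $A_1$ has mean $N\delta$ and variance at most $189N$.

Let $\mathcal B$ be the event that $A_1>N\delta/2$. The Cauchy--Schwarz and Chebyshev inequalities give
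\[
\E\sqrt Z=\E\bigl[\sqrt Z\,1_{\mathcal B}\bigr]+\E\bigl[\sqrt Z\,1_{\mathcal B^c}\bigr]\le\sqrt{\PP(\mathcal B)}+\sqrt{\PP_W(\mathcal B^c)}\le\frac{2+2\sqrt{189}}{\delta\sqrt N}\le\frac{60}{\delta\sqrt n}.\qedhere
\]
\end{proof}

\subsection{Decomposition at the scale $d_1^{-2}$}

Let $\cW_m$ be the set of tournamentons with $K\le d_1(W)\sqrt m\le2K$.

\begin{lemma}\label{lem:net}
There is an absolute constant $J$ such that each $\cW_m$ has a partition into at most $J$ classes with the following property. For every admissible tree $T$ with at most $m$ vertices, there is a function $R_T\ge0$ of the orientation of $T$ such that $\E R_T\le0.01$ and
\[
Z_T(W)\le Z_T(W_0)+R_T
\]
whenever $W$ and $W_0$ belong to the same class.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tail} with $M=2K$ and $\eta=0.004$ to obtain $L$. By~\eqref{eq:xi} and the submultiplicativity of $N(H)$ over components, every pattern satisfies $\pn{\xi_H}\le D_1^{q(H)}$. Choose $\zeta>0$ with $\zeta\sum_{e(H)\le L}D_1^{q(H)}\le0.002$.

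By~\eqref{eq:scaled}, the vectors $(\tau_H(W))_{e(H)\le L}$ with $W\in\cW_m$ lie in a bounded box that does not depend on $m$. Divide this box into a constant number $J$ of boxes with sides at most $\zeta$, and partition $\cW_m$ accordingly. By~\eqref{eq:scaled} again, we may take
\[
R_T=\zeta\sum_{e(H)\le L}|\xi_H|+2\sum_{e(H)>L}(2K)^{q(H)/2}|\xi_H| .\qedhere
\]
\end{proof}

Note that the partition is the same for all the trees. We can therefore use it on all pieces at once.

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $K^2\le m\le n$. By Lemma~\ref{lem:cut}, we can partition $T$ into subtrees $T_1,\dots,T_p$, each with between $m/8$ and $m$ vertices. Thus $p\ge n/m$. Each of the $p-1$ edges between pieces contributes a factor of at most $2$ in~\eqref{eq:Z}.

Fix a nonempty class from Lemma~\ref{lem:net} and a member $W_0$ of it. For every $W$ in this class,
\[
Z_T(W)\le\prod_{i=1}^p2\bigl(Z_{T_i}(W_0)+R_{T_i}\bigr).
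\]
The factors on the right are independent. By Lemma~\ref{lem:decay},
\[
\E\sqrt{2\bigl(Z_{T_i}(W_0)+R_{T_i}\bigr)}\le\sqrt2\Bigl(\frac{60\sqrt8}{K}+0.1\Bigr)<\frac12 .
\]
Apply Markov's inequality to the square root of the product, and sum over the classes. This gives
\begin{equation}\label{eq:scale}
\PP\bigl(Z_T(W)\ge1\text{ for some }W\in\cW_m\bigr)\le J\,2^{-n/m}.
\end{equation}

If $M/\sqrt n\le d_1(W)\le1$, then $W\in\cW_m$ for some power $m$ of $4$, and this $m$ satisfies $m\ge K^2$ and $n/m\ge(M/2K)^2\ge1$. Summing~\eqref{eq:scale} over these values of $m$ proves the lemma.
\end{proof}

\section{Proofs of Theorems~\ref{thm:paths}, \ref{thm:criterion} and~\ref{thm:trees}}\label{sec:proofs}

We begin with the necessity of the criterion, which holds without any bound on the degrees. The first construction below perturbs the carousel tournamenton, whose spectrum is described in~\cite{GKLV}.

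\begin{lemma}\label{lem:necessary}
If $T$ is a tree and $\Psi(x)>0$, then $T(x)$ is not TAS.
\end{lemma}

\begin{proof}
Throughout the proof $T(x)$ is fixed and $\eta\to0^+$.

Suppose first that $F(\lambda)>0$ for some $\lambda\in[0,a]$. By continuity we may assume that $\lambda>0$. Let $C_0(z,z')=\operatorname{sgn}\sin2\pi(z'-z)$. With respect to Lebesgue measure,
\[
C_0\one=0,\qquad C_0\cos2\pi z=-\theta\sin2\pi z,\qquad C_0\sin2\pi z=\theta\cos2\pi z .
\]
Consider the kernel $C=\sqrt{\lambda/a}\,C_0$ with respect to the probability measure $(1+\eta\cos2\pi z)\,dz$. After a change of variable, it corresponds to a tournamenton $W$. For this operator,
\[
C^s\one=\eta(\lambda/a)^{s/2}C_0^s\cos2\pi z+O(\eta^2)
\]
uniformly in $z$. Hence $\|h\|_\infty=O(\eta)$ and $d_s(W)=\eta^2\lambda^s/2+O(\eta^3)$. Patterns with at least three leaves have density $O(\eta^3)$ in $C$, and paths with an odd number of edges have density zero. By~\eqref{eq:expansion},
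\[
Z_T(W)=1+\tfrac12\eta^2\lambda F(\lambda)+O(\eta^3)>1 .
\]

Suppose next that $G(u)>0$ for some $u\in[-1,1]$, where we may assume that $u\ne0$. Let $C(z,z')=u$ and $C(z',z)=-u$ when $z<\eta\le z'$, and let $C=0$ elsewhere. In~\eqref{eq:Z}, the region in which two or more variables lie in $[0,\eta)$ contributes $O(\eta^2)$. Therefore
\[
Z_T(W)=1+\eta\sum_v\Bigl(\prod_{v'\sim v}(1+x_{vv'}u)-1\Bigr)+O(\eta^2)=1+\eta u^2G(u)+O(\eta^2)>1 .
\]
Here the terms that are linear in $u$ cancel, because $x_{vv'}=-x_{v'v}$.
\end{proof}

Consider a sequence of trees of bounded maximum degree whose orders $n$ tend to infinity. Call it \emph{convergent} if the limits
\[
\sigma_s^2=\lim\frac{\E A_s^2}{n}\quad(s\ge1),\qquad \nu_j^2=\lim\frac{\E B_j^2}{n}\quad(j\ge3)
\]
all exist. The numerators count paths with $2s$ edges and stars with $j$ edges, respectively, so each of them is $O(n)$. Every such sequence thus has a convergent subsequence. The following central limit theorem is proved in Appendix~\ref{app:clt}.

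\begin{lemma}\label{lem:clt}
Along a convergent sequence, any finitely many of the variables $A_s/\sqrt n$ $(s\ge1)$ and $B_j/\sqrt n$ $(j\ge3)$ converge jointly in distribution to the corresponding variables $\sigma_sg_s$ and $\nu_jg_j'$, where all $g_s$ and $g_j'$ are independent standard normal variables.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The first assertion is Lemma~\ref{lem:necessary}. For the second, it suffices to consider a convergent sequence of admissible trees.

By~\eqref{eq:As}, the expectation of $n^{-1/2}\sum_{s>L}a^{s-1}|A_s|$ is $O((a\sqrt6)^L)$, uniformly in $n$. The same bound holds for $\sum_{s>L}a^{s-1}\sigma_s|g_s|$. Lemma~\ref{lem:clt} therefore shows that $\Psi/\sqrt n$ converges in distribution to $\sigma_1g_1+Y$, where
\[
Y=\max\Bigl\{\max_{0\le\lambda\le a}\sum_{s\ge2}\sigma_sg_s\lambda^{s-1},\ \max_{-1\le u\le1}\sum_{j=3}^7\nu_jg'_ju^{j-2}\Bigr\}.
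\]
An $n$-vertex tree has at least $n-2$ two-edge paths, so $\sigma_1\ge1$. Since $Y$ is independent of $g_1$, the limit has a density bounded by $1$.

Let $\gamma>0$ and $M\ge2K$. If $\Psi(x)\le0$ and $T(x)$ is not TAS, then either $-\gamma\sqrt n<\Psi(x)\le0$, or one of the events in Lemmas~\ref{lem:small} and~\ref{lem:large} occurs. Hence
\[
\limsup\PP\bigl(\Psi\le0\text{ and }T(x)\text{ is not TAS}\bigr)\le\gamma+2J\cdot2^{-(M/2K)^2}.
\]
Letting $\gamma\to0$ and $M\to\infty$ completes the proof.
\end{proof}

The proof also shows that, along every convergent sequence of admissible trees,
\begin{equation}\label{eq:limit}
\PP\bigl(T(x)\text{ is TAS}\bigr)\to\PP(\sigma_1g_1+Y<0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Paths form a convergent sequence with $\sigma_s=1$ for all $s$ and $\nu_j=0$ for all $j$. In this case $\sigma_1g_1+Y=\max_{0\le\lambda\le a}\sum_{s\ge1}g_s\lambda^{s-1}$, so the limit in~\eqref{eq:limit} is $p_*$. The numerical bounds are proved in Appendix~\ref{app:numbers}.
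\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
For a convergent sequence of admissible trees we have $\sigma_s^2\le3\cdot6^s$ and $\nu_j^2\le2^7$. Thus $Y\ge0$ and $\E Y\le D_5$. By Markov's inequality and independence, the limit in~\eqref{eq:limit} is at least $\frac12\PP(g_1<-2D_5)$. This is a positive absolute constant. Since every sequence has a convergent subsequence, the first assertion holds with any smaller positive $c$.

For the second assertion, let $T$ be the rooted tree in which every non-leaf has seven children and every leaf has depth $k\ge2$. It has maximum degree $8$ and $n\le\frac76\cdot7^k$ vertices. For $s\le k$, it has $3\cdot7^{k+s-1}\ge n7^s/3$ pairs of leaves at distance $2s$. Counting as in Lemma~\ref{lem:count}, it has at most $n\sum_{i\le s}7^i\le2n7^s$ paths with $2s$ edges. Pass to a convergent subsequence. Then
\[
7^s/3\le\sigma_s^2\le2\cdot7^s\qquad(s\ge1).
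\]

Put $\lambda_0=7^{-1/2}$, and note that $\lambda_0<a$. At any finitely many points of $[0,\lambda_0)$, Lemma~\ref{lem:clt} and the upper bound on the number of paths show that $F(\lambda)/\sqrt n$ converges jointly to the Gaussian process
\[
f(\lambda)=\sum_{s\ge1}\sigma_sg_s\lambda^{s-1}.
\]
Fix $\lambda<\lambda_0$ and let $\lambda'$ increase to $\lambda_0$. The covariance $\sum_s\sigma_s^2(\lambda\lambda')^{s-1}$ stays bounded, whereas the variance of $f(\lambda')$ tends to infinity. So the correlation between $f(\lambda)$ and $f(\lambda')$ tends to zero.

For any $p$, we can therefore choose $\lambda_1<\dots<\lambda_p<\lambda_0$ one after another so that the correlation matrix of $f(\lambda_1),\dots,f(\lambda_p)$ is as close to the identity as we wish. In particular, we can ensure that these values are all nonpositive with probability at most $2^{1-p}$. By Lemma~\ref{lem:necessary},
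\[
\limsup\PP\bigl(T(x)\text{ is TAS}\bigr)\le\limsup\PP\bigl(F(\lambda_i)\le0\text{ for all }i\le p\bigr)\le2^{1-p}.
\]
As $p$ is arbitrary, the proportion of TAS orientations tends to zero.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

The TS property behaves quite differently. A TS orientation satisfies $Z_T(W)\ge1$ for every $W$. Applying~\eqref{eq:scale} to one fixed tournamenton with $d_1(W)>0$, we see that the proportion of TS orientations of an admissible $n$-vertex tree is exponentially small in $n$. For paths, this is a quantitative form of the rarity theorem in~\cite{HMNTW}.

Our argument for degree eight gives no rate of decay. In that example $F$ resembles a Kac polynomial of degree about $\log n$. The probability that such a polynomial has no real zero decays like a power of its degree~\cite{DPSZ}, which suggests the following question.

\begin{question}
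For each $\Delta$, is there a $b>0$ such that, for every sufficiently large $n$-vertex tree of maximum degree $\Delta$, at least a $(\log n)^{-b}$ proportion of the orientations are TAS?
\end{question}

Our results are asymptotic, and they do not settle the conjecture of~\cite{FHMZ} that every tree has a TAS orientation. Within their range, however, formula~\eqref{eq:limit} turns questions about the proportion of TAS orientations into questions about the numbers of paths and stars in a tree.

\begin{problem}
Determine the largest and the smallest possible limit in~\eqref{eq:limit}. In particular, is the largest one equal to $p_*$?
\end{problem}

\section*{Declaration on the use of AI}
This paper, including its proofs, was produced by an AI system. No step relies on a computer calculation.

\appendix

\section{Gaussian estimates used in Section~\ref{sec:proofs}}\label{app}

\subsection{Proof of Lemma~\ref{lem:clt}}\label{app:clt}

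We use the cumulant method for dependency graphs, as in Janson~\cite{Jan}. Fix a finite linear combination $X$ of the variables $A_s/\sqrt n$ $(s\ge1)$ and $B_j/\sqrt n$ $(j\ge3)$. It has mean zero. By the orthonormality of the signs $x_S$, its variance converges to the variance of the corresponding combination of the variables $\sigma_sg_s$ and $\nu_jg'_j$.

Write $X=n^{-1/2}\sum_Sb_Sx_S$, where the coefficients $b_S$ are bounded and the subtrees $S$ have bounded order. The joint cumulant of $x_{S_1},\dots,x_{S_p}$ is bounded in terms of $p$, and it vanishes unless $S_1\cup\dots\cup S_p$ is connected. Since the degrees are bounded, only $O_p(n)$ tuples have connected union. The $p$-th cumulant of $X$ is therefore $O_p(n^{1-p/2})$, which tends to zero for $p\ge3$. Hence $X$ converges to a normal variable, possibly a degenerate one. The Cram\'er--Wold theorem completes the proof. \qed

\subsection{Bounds on $p_*$}\label{app:numbers}

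Let $f(\lambda)=\sum_{j\ge0}g_j\lambda^j$, whose covariance function is $(1-\lambda\lambda')^{-1}$. Put
\[
u_0=\operatorname{artanh}a=0.429956\ldots
\]
By Kac's formula (see~\cite{EK}), the real zeros of $f$ have expected density $1/(\pi(1-\lambda^2))$ on $(-1,1)$. So the expected number of zeros in $[0,a]$ is $u_0/\pi$. By symmetry,
\[
p_*=\frac12\,\PP\bigl(f\text{ has no zero in }[0,a]\bigr)\ge\frac12-\frac{u_0}{2\pi}>0.4315 .
\]

For the upper bound, recall that three centred jointly normal variables with correlations $r_{12},r_{13},r_{23}$ are all negative with probability $\frac12-\frac1{4\pi}\sum_{i<j}\arccos r_{ij}$. The correlation between $f(\tanh u)$ and $f(\tanh u')$ is $\operatorname{sech}(u-u')$. We use the points $u=0,\ u_0/2,\ u_0$. Since
\[
\arccos\operatorname{sech}(u_0/2)>0.2133\qquad\text{and}\qquad\arccos\operatorname{sech}u_0=\arcsin a>0.4172,
\]
we obtain
\[
p_*\le\frac12-\frac{2\cdot0.2133+0.4172}{4\pi}<0.4329 .
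\]

\end{document}
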